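\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\na}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\qs}{q^{\sharp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{From Sobolev Extension to Null Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exponents $1\le q\le p<\infty$ for which every Sobolev $(p,q)$-extension domain in $\rn$ has a boundary of measure zero. For $n=3$ and $q=1$, the largest such $p$ is the golden ratio.
\end{abstract}

\maketitle

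\section{Introduction and main result}\label{sec:intro}

Throughout, $n\ge 3$, a domain is a nonempty connected open subset of $\rn$, and $|G|$ stands for the Lebesgue measure of a set $G$. For $U\subset\rn$ open and $1\le p<\infty$ we use the norm $\norm{u}{W^{1,p}(U)}^p:=\int_U(|u|^p+|\nabla u|^p)\,dx$.

\begin{definition}
Let $1\le q\le p<\infty$. A domain $\Omega$ is a \emph{$(p,q)$-extension domain} if there is a constant $C_E$ such that every $u\in W^{1,p}(\Omega)$ is the restriction to $\Omega$ of some $v\in W^{1,q}(\rn)$ with
\begin{equation}\label{ext}
\norm{v}{W^{1,q}(\rn)}\le C_E\norm{u}{W^{1,p}(\Omega)}.
\end{equation}
Neither boundedness of $\Omega$ nor linearity of $u\mapsto v$ is required.
\end{definition}

For $1\le q<n-1$, denote the Sobolev conjugates of $q$ in dimensions $n$ and $n-1$ by
\[
q^*:=\frac{nq}{n-q}\qquad\text{and}\qquad \qs:=\frac{(n-1)q}{n-1-q},
\]
and let $p_c=p_c(n,q)$ be the unique positive solution $p$ of the quadratic equation
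\begin{equation}\label{critical}
np\,(p-q^*)=q^*(\qs-p).
\end{equation}
Comparing the two sides at $p=q^*$ and at $p=\qs$ shows that $q^*<p_c<\qs$. Explicitly,
\begin{equation}\label{pc}
p_c(n,q)=\frac{(n-1)q^*+\sqrt{(n-1)^2(q^*)^2+4nq^*\qs}}{2n}.
\end{equation}
We prove the following.

\begin{theorem}\label{thm:main}
Let $1\le q\le p<\infty$.
\begin{enumerate}[\rm(i)]
\item If $q\ge n-1$, or if $q<n-1$ and $p\le p_c(n,q)$, then every $(p,q)$-extension domain $\Omega\subset\rn$ satisfies $|\partial\Omega|=0$.
\item If $q<n-1$ and $p>p_c(n,q)$, then there is a bounded domain $\Omega\subset\rn$ with $|\partial\Omega|>0$ that admits a bounded linear extension operator from $W^{1,p}(\Omega)$ to $W^{1,q}(\rn)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:history}
The boundary of a bounded $(p,q)$-extension domain was known to have measure zero in the following cases:
\begin{enumerate}[(I)]
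\item $p=q$, by the measure density theorem of Haj\l asz, Koskela and Tuominen \cite{HKT};
\item $q>n-1$, by Koskela, Ukhlov and Zhu \cite{KUZ}, who also settled the planar case for all exponents;
\item $q<n$ and $p<nq/(n-q)$, by Koskela and Mishra \cite{KM}. Alvarado and Mishra \cite{AM} recently proved the analogous result for Haj\l asz--Sobolev spaces on doubling metric measure spaces.
\end{enumerate}
In the other direction, \cite{KUZ} contains examples with $|\partial\Omega|>0$ for $q<n-1$ and $p>\qs$. The range $1\le q\le n-1$, $q<p\le\qs$ (with $\qs=\infty$ if $q=n-1$) was pointed out as open by Rajala and Zhu in the introduction of \cite{RZ}. After \cite{KM}, the part $q^*\le p\le\qs$ of that range remained.

Theorem \ref{thm:main} decides all of these cases, and the threshold is at neither end of the gap. For example, if $n=3$ and $q=1$, the gap was $3/2\le p\le 2$, and $p_c=(1+\sqrt5)/2$.
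\end{remark}

\begin{remark}\label{rem:method}
The proof of (i) rests on the idea by which Korobenko, Maldonado and Rios \cite{KMR} derived doubling from a Sobolev inequality. An inequality with a gain in the exponent is tested on a nested sequence of cut-off functions. The resulting recursion propagates smallness from one set of the sequence to the next, and this conflicts with the positivity of the measure on open sets. With concentric balls and their volumes, the gain is lost as soon as $p\ge q^*$. We use shells that shrink to a well-chosen sphere, measure them by a capacity, and place the gradients of the cut-off functions on those spheres where $\Omega$ is thin.

Some other ingredients have precedents as well. Our choice of a center is a version of the argument with quasiadditive set functions in \cite{KUZ,KM}. The layout of the domain in (ii), with thin towers accumulating above a Cantor set of positive measure, follows \cite{KUZ}. Extension by reflection and truncation is standard for cusps, see \cite{MP}. The improvement in (ii) comes from the shape of the towers, which are chains of rooms and passages in suitable proportions.
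\end{remark}

\subsection{A local formulation}
Part (i) needs much less than \eqref{ext}. For a bounded open set $U$, let $\Lip(U)$ be the class of Lipschitz functions on $\rn$ that vanish outside $U$.

\begin{definition}
Let $1\le q\le p<\infty$ and let $B_0\subset\rn$ be an open ball. A domain $\Omega$ has the \emph{weak $(p,q)$-extension property in $B_0$}, with constant $C_E$, if for every $u\in\Lip(B_0)$ there is $v\in W^{1,q}(B_0)$ such that $v=u$ a.e.\ on $\Omega\cap B_0$ and
\begin{equation}\label{weakext}
\norm{\nabla v}{L^q(B_0)}\le C_E\norm{u}{W^{1,p}(\Omega)}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:local}
Let $1\le q<n-1$ and $p=p_c(n,q)$. If a domain $\Omega$ has the weak $(p,q)$-extension property in a ball $B_0$, then $|\partial\Omega\cap B_0|=0$.
\end{theorem}

This implies Theorem \ref{thm:main}(i). Indeed, a $(p,q)$-extension domain has the weak property in every ball. By H\"older's inequality, the weak property persists when $p$ is increased or $q$ is decreased. If $q<n-1$, increase $p$ to $p_c(n,q)$. If $q\ge n-1$, first decrease $q$ to some $\tilde q\in[1,n-1)$ with $p_c(n,\tilde q)\ge p$. This is possible because $p_c(n,\tilde q)\to\infty$ as $\tilde q\uparrow n-1$, by \eqref{pc}.

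\section{Proof of Theorem \ref{thm:local}}\label{sec:proof}

For an open interval $J\subset(1,3)$, let $A(J):=\{x\in\rn:|x|\in J\}$ and let $\frac12J$ be the concentric open interval of half the length. We first record what the Sobolev inequalities in dimensions $n-1$ and $n$ give on a thin shell.

\begin{lemma}\label{lem:shell}
Let $1\le q<n-1$, let $J\subset(1,3)$ be an open interval of length $L$, and let $G\subset A(J)$ be a Borel set. Put $a(t):=\mathcal H^{n-1}(G\cap\{|x|=t\})$. Suppose that $v\in W^{1,q}(A(J))$ satisfies $v\ge1$ a.e.\ on $G$, and put $Y:=L^{-1/q}\norm{v}{W^{1,q}(A(J))}$. Then
\begin{align}
\frac1L\int_J a(t)^{q/\qs}\,dt&\le C_0\,Y^q,\label{areas}\\
\frac{|G|}{L}&\le C_0\left(Y^{\qs}+L^{q^*/n}\,Y^{q^*}\right),\label{volume}
\end{align}
where $C_0$ depends only on $n$ and $q$.
\end{lemma}

\begin{proof}
Polar coordinates identify $A(J)$ with the product $J\times\sph$, and they distort measures and gradients by factors depending only on $n$. We work on the product and write $v=v(t,\omega)$. Recall the Sobolev inequality
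\begin{equation}\label{sobsphere}
\norm{g}{L^{\qs}(\sph)}\le C\norm{g}{W^{1,q}(\sph)}.
\end{equation}
For a.e.\ $t\in J$ it gives $a(t)^{q/\qs}\le C\norm{v(t,\cdot)}{W^{1,q}(\sph)}^q$. Integration over $J$ proves \eqref{areas}.

Next, let $g(\omega):=L^{-1}\int_Jv(t,\omega)\,dt$ and $w:=v-g$. Jensen's inequality gives $\norm{g}{W^{1,q}(\sph)}\le CY$. By \eqref{sobsphere}, the subset of $J\times\sph$ where $|g|\ge1/2$ therefore has measure at most $CL\,Y^{\qs}$. Since $w(\cdot,\omega)$ has mean zero on $J$, we have $\norm{w}{L^q}\le L\norm{\partial_tv}{L^q}$. Also, $\norm{\nabla w}{L^q}\le2\norm{\nabla v}{L^q}$.

Reflect $w$ evenly across the two ends of $J$, and multiply the result by the function $(1-\operatorname{dist}(t,J)/L)^+$. The Sobolev inequality on the fixed $n$-dimensional cylinder $[-1,5]\times\sph$ then yields
\[
\norm{w}{L^{q^*}(J\times\sph)}\le C\left(\norm{\nabla w}{L^q}+L^{-1}\norm{w}{L^q}\right)\le CL^{1/q}\,Y.
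\]
Hence the set where $|w|\ge1/2$ has measure at most $CL^{q^*/q}\,Y^{q^*}=CL^{1+q^*/n}\,Y^{q^*}$. At almost every point of $G$ we have $|g|\ge1/2$ or $|w|\ge1/2$, and \eqref{volume} follows.
\end{proof}

Now let $\Omega$ be as in Theorem \ref{thm:local} and suppose that $|\partial\Omega\cap B_0|>0$. In Steps 1--4, the only property of $p$ that we use is $q<p<\qs$.

\medskip
\noindent\textbf{Step 1: choice of a center.}
Given $K>0$, call an open ball $B\subset B_0$ \emph{bad} if there is $u\in\Lip(B)$ with $\norm{u}{W^{1,p}(\Omega)}^p\le|B|$ such that
\[
\int_B|\nabla v|^q\,dx>K^q|B|
\]
for every $v\in W^{1,q}(B)$ that agrees with $u$ a.e.\ on $\Omega\cap B$. Let $B_1,\dots,B_m$ be disjoint bad balls, with corresponding functions $u_i$, and let $S:=\sum_i|B_i|$. Applying \eqref{weakext} to $\sum_iu_i$ and restricting the extension to each $B_i$, we get $K^qS\le C_E^qS^{q/p}$. By the elementary Vitali covering lemma, every compact subset of the union of all bad balls has measure at most $3^n(C_E/K)^{pq/(p-q)}$. The same bound then holds for the union itself.

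Fix $K$ so large that this bound is smaller than $|\partial\Omega\cap B_0|$. Then some Lebesgue density point of $\partial\Omega\cap B_0$ belongs to $\partial\Omega\cap B_0$ and lies in no bad ball. We may assume that this point is the origin. Put $\Omega_r:=r^{-1}\Omega$. Since $\Omega$ is disjoint from $\partial\Omega$,
\begin{equation}\label{density}
|\Omega_r\cap B(0,3)|\to0\quad\text{as }r\to0.
\end{equation}
From now on, $r\in(0,1)$ is so small that $B(0,3r)\subset B_0$ and $\Omega\not\subset B(0,3r)$. \emph{The constants $C$, $C_i$ and $K_i$ below depend only on $n$, $p$, $q$ and $K$, and in particular not on $r$.}

The open set $\Omega_r$ is connected, has points arbitrarily close to the origin, and is not contained in $B(0,3)$. It therefore meets every sphere $\{|x|=t\}$ with $0<t<3$, and
\begin{equation}\label{positive}
a(t):=\mathcal H^{n-1}(\Omega_r\cap\{|x|=t\})\ \text{ is locally bounded away from zero on }(0,3).
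\end{equation}

For $u\in\Lip(B(0,3))$ set
\[
[u]^p:=\int_{\Omega_r}\left(|\nabla u|^p+r^p|u|^p\right)dx.
\]
The ball $B(0,3r)$ is not bad. By homogeneity and a change of variables, each such $u$ admits $v\in W^{1,q}(B(0,3))$ with
\begin{equation}\label{rescaled}
v=u\ \text{ a.e.\ on }\Omega_r\cap B(0,3)\qquad\text{and}\qquad\norm{\nabla v}{L^q(B(0,3))}\le K_1[u],
\end{equation}
where $K_1:=K|B(0,3)|^{1/q-1/p}$. (If $[u]=0$, then $u$ is constant on $\Omega_r$ and we take $v$ to be that constant.)

\medskip
\noindent\textbf{Step 2: control of the full norm.}
For an open interval $J\subset(1,3)$ define the normalized capacity
\[
Y(J):=\inf\left\{|J|^{-1/q}\norm{v}{W^{1,q}(A(J))}:\ v=1\text{ a.e.\ on }\Omega_r\cap A(J)\right\}.
\]
It is finite, as $v\equiv1$ is admissible. Passing to the infimum, we see that \eqref{areas} and \eqref{volume} hold with $G=\Omega_r\cap A(J)$ and $Y=Y(J)$. In particular, $Y(J)>0$ by \eqref{positive}.

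Label the intervals $(1,2)$ and $(2,3)$ as $I$ and $I'$ in such a way that $Y(I)\le Y(I')$. We claim that every $u\in\Lip(A(I))$ admits $w\in W^{1,q}(A(I))$ with
\begin{equation}\label{fullnorm}
w=u\ \text{ a.e.\ on }\Omega_r\cap A(I)\qquad\text{and}\qquad\norm{w}{W^{1,q}(A(I))}\le K_2[u].
\end{equation}
To see this, take $v$ from \eqref{rescaled} and let $\lambda$ be its mean over $B(0,3)$. Poincar\'e's inequality gives $\norm{v-\lambda}{W^{1,q}(B(0,3))}\le C[u]$. Since $v-\lambda=-\lambda$ a.e.\ on $\Omega_r\cap A(I')$, we obtain
\[
|\lambda|\,Y(I)\le|\lambda|\,Y(I')\le C[u].
\]
Choose $v_0$ admissible for $Y(I)$ with $\norm{v_0}{W^{1,q}(A(I))}\le2Y(I)$. Then $w:=v-\lambda+\lambda v_0$ satisfies \eqref{fullnorm}.

\medskip
\noindent\textbf{Step 3: choice of a radius.}
By a \emph{cut-off function for} an open interval $J\subset I$ we mean a function $\psi\in\Lip(A(J))$ with $\psi\equiv1$ on $A(\frac12J)$. Such a function is not constant on $\Omega_r$, so that $[\psi]>0$. Put $K_3:=24K_2$, and call $J$ \emph{bad} if it has a cut-off function $\psi$ with
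\[
Y(\tfrac12J)>K_3|J|^{-1/p}[\psi].
\]
Let $I_1,\dots,I_m$ be disjoint bad intervals, with corresponding cut-off functions $\varphi_i$, and set
\[
S:=\sum_i|I_i|,\qquad\lambda_i:=\frac{|I_i|^{1/p}}{[\varphi_i]},\qquad u:=\sum_i\lambda_i\varphi_i.
\]
Then $[u]^p=S$. If $w$ is given by \eqref{fullnorm}, then $w/\lambda_i$ is admissible for $Y(\frac12I_i)$. Therefore
\[
\frac{K_3^q}{2}\,S\le\sum_i\frac{|I_i|}{2}\,\lambda_i^q\,Y(\tfrac12I_i)^q\le\norm{w}{W^{1,q}(A(I))}^q\le K_2^q\,S^{q/p}.
\]
Thus $S^{1-q/p}\le1/12$, and so $S\le1/12$. By the covering lemma again, the union of all bad intervals has measure at most $1/4$. Hence there is $t_0\in\frac12I$ that lies in no bad interval.

For $j\in\na=\{1,2,\dots\}$, let $J_j\subset I$ be the open interval with center $t_0$ and length $L_j:=2^{-j}$, and put $Y_j:=Y(J_j)$. None of the $J_j$ is bad, which means that
\begin{equation}\label{goodradius}
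Y_{j+1}^p\le K_3^p\,\frac{[\psi]^p}{L_j}\qquad\text{for every cut-off function $\psi$ for $J_j$.}
\end{equation}
For $J_1$ there is a radial cut-off function with $0\le\psi\le1$ and $|\nabla\psi|\le8$. Consequently,
\begin{equation}\label{start}
Y_2^p\le C\,|\Omega_r\cap B(0,3)|.
\end{equation}

\medskip
\noindent\textbf{Step 4: the cut-off functions.}
By \eqref{areas} and Chebyshev's inequality, the set of $t\in J_j$ with $a(t)^{q/\qs}>8C_0Y_j^q$ has measure at most $L_j/8$. Each of the two components of $J_j\setminus J_{j+1}$ has length $L_j/4$. So there are measurable sets $F_j^-$ in the left component and $F_j^+$ in the right one such that
\[
|F_j^\pm|\ge L_j/8\qquad\text{and}\qquad a\le C\,Y_j^{\qs}\ \text{ on }F_j^-\cup F_j^+.
\]
Define
\[
\psi_j(x):=\int_0^{|x|}\left(\frac{\chi_{F_j^-}(t)}{|F_j^-|}-\frac{\chi_{F_j^+}(t)}{|F_j^+|}\right)dt.
\]
This is a cut-off function for $J_j$ with $0\le\psi_j\le1$, and integration in polar coordinates gives
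\[
\frac1{L_j}\int_{\Omega_r}|\nabla\psi_j|^p\,dx\le\frac1{L_j}\left(\frac8{L_j}\right)^p\int_{F_j^-\cup F_j^+}a(t)\,dt\le CL_j^{-p}\,Y_j^{\qs}.
\]
From \eqref{volume} we also have
\[
\frac1{L_j}\int_{\Omega_r}|\psi_j|^p\,dx\le\frac{|\Omega_r\cap A(J_j)|}{L_j}\le C_0\left(Y_j^{\qs}+L_j^{q^*/n}\,Y_j^{q^*}\right).
\]
Insert these two estimates in \eqref{goodradius}. Since $r^p\le1\le L_j^{-p}$, we arrive at the recursion
\begin{equation}\label{recursion}
Y_{j+1}^p\le C_1\left(L_j^{-p}\,Y_j^{\qs}+r^pL_j^{q^*/n}\,Y_j^{q^*}\right)\qquad\forall j\in\na.
\end{equation}

\medskip
\noindent\textbf{Step 5: the iteration.}
Set
\[
b:=\frac{p}{\qs-p}>0\qquad\text{and}\qquad P_j:=L_j^{-b}\,Y_j.
\]
The choice of $b$ means that $b\qs-p=bp$. Equation \eqref{critical} says precisely that $bq^*+q^*/n=bp$ as well. All powers of $L_j$ thus cancel in \eqref{recursion}, leaving
\begin{equation}\label{recursionP}
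P_{j+1}^p\le C_2\left(P_j^{\qs}+r^pP_j^{q^*}\right)\qquad\forall j\in\na,
\end{equation}
with $C_2:=2^{bp}C_1$. Since $\qs>p$, we can choose $\delta>0$ with $C_2\delta^{\qs}\le\delta^p/2$. By \eqref{density} and \eqref{start}, we can then fix $r$ so small that
\[
C_2\,r^p\delta^{q^*}\le\delta^p/2\qquad\text{and}\qquad P_2\le\delta.
\]
Induction in \eqref{recursionP} gives $P_j\le\delta$ for all $j\ge2$, and hence $Y_j\le\delta\,2^{-jb}\to0$. On the other hand, \eqref{areas} and \eqref{positive} show that
\[
C_0Y_j^q\ge\frac1{L_j}\int_{J_j}a(t)^{q/\qs}\,dt\ge\inf_{t\in J_1}a(t)^{q/\qs}>0\qquad\forall j\in\na.
\]
This contradiction completes the proof.
\qed

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:example}

In this section $1\le q<n-1$ and $q<p<\infty$, and the constants $C$ depend only on $n$, $p$ and $q$. We write points of $\rn$ as $(z,t)\in\re^{n-1}\times\re$ and put $H:=\{t<1\}$. A \emph{profile} is a $1$-Lipschitz function $\rho:[-1,1]\to(0,1]$. It determines the \emph{tower}
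\[
T=T(\rho):=\{(z,t):\ -1<t<1,\ |z|<\rho(t)\}.
\]
The map $(z,t)\mapsto(z/\rho(t),t)$ is bi-Lipschitz from $T$ onto a straight cylinder. For an interval $I$ we write $T_I:=T\cap\{t\in I\}$.

Let $u\in W^{1,p}(T)$ vanish for $t<0$. Define $S_\rho u$ on $H$ to be $u$ on $T$, to be
\[
\left(3-\frac{2|z|}{\rho(t)}\right)u(R(z,t)),\qquad\text{where }R(z,t):=\left((2\rho(t)-|z|)\frac{z}{|z|},\,t\right),
\]
if $-1<t<1$ and $\rho(t)\le|z|<\frac32\rho(t)$, and to be zero elsewhere. Then $S_\rho$ is linear, and $S_\rho u$ vanishes for $t<0$. We also need the averages of $u$ over the horizontal sections,
\[
f(t):=\frac1{|D|}\int_Du(\rho(t)\zeta,t)\,d\zeta,\qquad D:=\{\zeta\in\re^{n-1}:|\zeta|<1\}.
\]

\begin{lemma}\label{lem:tower}
For $u$ as above, $f$ has an absolutely continuous representative with $f(0)=0$, and for every interval $I\subset(-1,1)$,
\begin{equation}\label{slices}
\int_I|f|^p\rho^{n-1}\,dt\le C\int_{T_I}|u|^p\,dx,\qquad\int_I|f'|^p\rho^{n-1}\,dt\le C\int_{T_I}|\nabla u|^p\,dx.
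\end{equation}
Moreover, $S_\rho u\in W^{1,q}(H)$ and
\begin{equation}\label{towerbound}
\norm{S_\rho u}{W^{1,q}(H)}\le C|T|^{\frac1q-\frac1p}\norm{\nabla u}{L^p(T)}+C\left(\int_0^1|f|^q\rho^{n-1-q}\,dt\right)^{\frac1q}.
\end{equation}
\end{lemma}

\begin{proof}
The function $(\zeta,t)\mapsto u(\rho(t)\zeta,t)$ belongs to $W^{1,p}(D\times(-1,1))$. Since $|\rho'|\le1$, its $t$-derivative is at most $2|\nabla u|(\rho(t)\zeta,t)$ in absolute value. Hence $f\in W^{1,p}(-1,1)$, and \eqref{slices} follows from Jensen's inequality. As $f=0$ on $(-1,0)$, we have $f(0)=0$.

In the coordinates $(\zeta,t)$, the function $S_\rho u$ is obtained by reflection across the side of the cylinder, followed by multiplication by a Lipschitz function that vanishes for $|\zeta|\ge3/2$. It also vanishes for $t<0$, and so $S_\rho u\in W^{1,q}(H)$. To estimate its norm we use the original coordinates. The map $R$ is an involution of $\{\frac12\rho(t)<|z|<\frac32\rho(t)\}$ with $|DR|\le C$ a.e., so the absolute value of its Jacobian is at least $1/C$. The gradient of the factor $3-2|z|/\rho(t)$ is at most $C/\rho(t)$ there. Since $\rho\le1$, it follows that
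\[
\norm{S_\rho u}{W^{1,q}(H)}\le C\norm{\nabla u}{L^q(T)}+C\norm{u/\rho}{L^q(T)}.
\]
Poincar\'e's inequality on each section $\{|z|<\rho(t)\}$ gives $\norm{(u-f)/\rho}{L^q(T)}\le C\norm{\nabla u}{L^q(T)}$, while
\[
\norm{f/\rho}{L^q(T)}^q=|D|\int_0^1|f|^q\rho^{n-1-q}\,dt.
\]
Now \eqref{towerbound} follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:beads}
If $p>p_c(n,q)$, then for every $\varepsilon>0$ there is a profile $\rho\le\varepsilon$ such that
\[
\norm{S_\rho u}{W^{1,q}(H)}\le\varepsilon\norm{u}{W^{1,p}(T(\rho))}
\]
for all $u\in W^{1,p}(T(\rho))$ that vanish for $t<0$.
\end{lemma}

\begin{proof}
There is $b>0$ such that
\begin{equation}\label{choiceb}
b(\qs-p)<p,\qquad b(p-q^*)>\frac{q^*}{n},\qquad pb>n-1.
\end{equation}
Indeed, if $p\ge\qs$, every large $b$ will do. If $p_c<p<\qs$, then $np(p-q^*)>q^*(\qs-p)$, so the first two conditions are compatible. In this case the third follows from the second, because
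\[
\frac1{pb}<n\left(\frac1{q^*}-\frac1p\right)<n\left(\frac1{q^*}-\frac1{\qs}\right)=\frac1{n-1}.
\]

Let $N$ be a large integer and $L:=1/N$. Define $h,s>0$ by
\[
h^{n-1}:=L^{p(1+b)},\qquad s^n:=L^{1+pb},
\]
and set
\[
\rho(t):=\max\{h,\ s-\operatorname{dist}(t,L\mathbb Z)\}.
\]
Thus $T$ is a string of radius $h$ that carries beads of size $s$ at spacing $L$. As $N\to\infty$ we have $\max\rho\to0$, and also $s/L\to0$ by the third condition in \eqref{choiceb}. We assume that $\rho\le1$ and $s\le L/2$.

Let $I$ be one of the intervals $(iL,(i+1)L)$, $0\le i<N$. Then $\int_I\rho^{n-1}\,dt\ge2s^n/n$, so the first inequality in \eqref{slices} gives
\[
\inf_I|f|^p\le CL^{-1-pb}\int_{T_I}|u|^p\,dx.
\]
Since $\rho\ge h$, H\"older's inequality and the second inequality in \eqref{slices} give
\[
\left(\int_I|f'|\,dt\right)^p\le\frac{L^{p-1}}{h^{n-1}}\int_I|f'|^p\rho^{n-1}\,dt\le CL^{-1-pb}\int_{T_I}|\nabla u|^p\,dx.
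\]
Hence
\begin{equation}\label{supf}
\sup_I|f|\le CL^{-b-1/p}\norm{u}{W^{1,p}(T_I)}.
\end{equation}
Next,
\begin{equation}\label{cellcap}
\int_I\rho^{n-1-q}\,dt\le Lh^{n-1-q}+2s^{n-q}=L^{1+p(1+b)q/\qs}+2L^{(1+pb)q/q^*}.
\end{equation}
Finally, H\"older's inequality for the sum over the $N$ intervals gives
\[
\sum_I\norm{u}{W^{1,p}(T_I)}^q\le L^{q/p-1}\norm{u}{W^{1,p}(T)}^q.
\]
Combining this with \eqref{supf} and \eqref{cellcap}, and using $1/q-1/q^*=1/n$, we obtain
\[
\left(\int_0^1|f|^q\rho^{n-1-q}\,dt\right)^{\frac1q}\le C\left(L^{\frac{p-b(\qs-p)}{\qs}}+L^{\frac{b(p-q^*)}{q^*}-\frac1n}\right)\norm{u}{W^{1,p}(T)}.
\]
Both exponents are positive by \eqref{choiceb}. Since also $|T|\to0$ as $N\to\infty$, the lemma follows from \eqref{towerbound} when $N$ is large.
\end{proof}

We can now build the domain. Let $F\subset(0,1)^{n-1}$ be a compact nowhere dense set of positive $(n-1)$-dimensional measure. Take a sequence $\{y_k\}$ in $F$ all of whose tails are dense in $F$. Choose distinct points $z_k\in(0,1)^{n-1}\setminus F$ with $|z_k-y_k|<1/k$. The set of accumulation points of $\{z_k\}$ is exactly $F$. Hence $z_k$ has a positive distance $d_k$ from the union of $F$, the other points $z_i$, and the complement of $(0,1)^{n-1}$. The balls $D_k:=\{|z-z_k|<d_k/2\}$ are pairwise disjoint and lie in $(0,1)^{n-1}\setminus F$.

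Let $\rho_k$ be given by Lemma \ref{lem:beads} with $\varepsilon=\min\{2^{-k},d_k/4\}$. Put $T_k:=(z_k,0)+T(\rho_k)$, and let $S_k$ be the corresponding translate of $S_{\rho_k}$. Functions in the range of $S_k$ vanish a.e.\ outside $D_k\times(0,1)$. Define
\[
Q:=(0,1)^{n-1}\times(-1,0)\qquad\text{and}\qquad\Omega:=Q\cup\bigcup_{k=1}^\infty T_k.
\]
The set $\Omega$ is open and bounded. It is connected because each $T_k$ is connected and meets $Q$. The set $F\times(0,1)$ is disjoint from $\Omega$, and it lies in the closure of the union of the segments $\{z_k\}\times(0,1)\subset\Omega$. Thus $F\times(0,1)\subset\partial\Omega$, and $|\partial\Omega|>0$.

Let $E_0:W^{1,p}(Q)\to W^{1,p}(\rn)$ be a bounded linear extension operator for the cube whose values are supported in a fixed ball. It is then also bounded into $W^{1,q}(\rn)$. Given $u\in W^{1,p}(\Omega)$, the function $w:=u-E_0(u|_Q)$ on $\Omega$ vanishes on $Q$ and satisfies $\norm{w}{W^{1,p}(\Omega)}\le C\norm{u}{W^{1,p}(\Omega)}$. By the choice of the $\rho_k$, the series
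\[
\widetilde w:=\sum_{k=1}^\infty S_k(w|_{T_k})
\]
converges absolutely in $W^{1,q}(H)$, and $\norm{\widetilde w}{W^{1,q}(H)}\le\norm{w}{W^{1,p}(\Omega)}$. All terms vanish on $Q$, and all but the $k$-th vanish on $T_k$. Hence $\widetilde w=w$ a.e.\ on $\Omega$. Extend $\widetilde w$ to $\rn$ by even reflection across $\{t=1\}$. Then $u\mapsto E_0(u|_Q)+\widetilde w$ is a bounded linear extension operator from $W^{1,p}(\Omega)$ to $W^{1,q}(\rn)$.
\qed

\section{Further extensions of Theorem \ref{thm:main}}

The same arguments give the exact range of exponents for two related notions of extension domain.

\subsection{Functions of bounded variation}
Rajala and Zhu \cite{RZ} considered extensions with values in $BV(\rn)$. They proved that $|\partial\Omega|=0$ provided that $\Omega$ is $1$-fat at almost every boundary point, a condition that always holds in the plane.

\begin{definition}
Let $1\le p<\infty$. A domain $\Omega$ is a \emph{$(W^{1,p},BV)$-extension domain} if there is a constant $C_E$ such that every $u\in W^{1,p}(\Omega)$ is the restriction of some $v\in BV(\rn)$ with
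\[
\norm{v}{L^1(\rn)}+|Dv|(\rn)\le C_E\norm{u}{W^{1,p}(\Omega)}.
\]
\end{definition}

\begin{theorem}\label{thm:BV}
Every $(W^{1,p},BV)$-extension domain $\Omega\subset\rn$ satisfies $|\partial\Omega|=0$ if and only if
\[
p\le p_c(n,1)=\frac12\left(1+\sqrt{\frac{n+2}{n-2}}\right).
\]
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thm:main}(ii) with $q=1$. For sufficiency we may assume, after localizing to a ball as in Section \ref{sec:intro}, that $p=p_c(n,1)$. Repeat Section \ref{sec:proof} with $q=1$, with $BV(U)$ in place of $W^{1,1}(U)$, and with $|Dv|(U)$ in place of $\int_U|\nabla v|\,dx$. Besides Lemma \ref{lem:shell}, Steps 1--5 use only that this seminorm is given by a measure, that it scales like $\int|\nabla v|$, and that it satisfies Poincar\'e's inequality on a ball. All of this holds in $BV$, see \cite[Chapter 3]{AFP}.

It remains to check Lemma \ref{lem:shell} for $v\in BV(A(J))$. By \cite[Theorem 3.9]{AFP}, there are $v_k\in C^\infty(A(J))$ with $v_k\to v$ in $L^1(A(J))$ and $\int_{A(J)}|\nabla v_k|\,dx\to|Dv|(A(J))$. We may assume that $v_k\to v$ a.e. The sets
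\[
G_k:=G\cap\bigcap_{i\ge k}\{v_i\ge1/2\}
\]
then increase to $G$ up to a null set. Apply Lemma \ref{lem:shell} to $2v_k$ and $G_k$ and let $k\to\infty$. By monotone convergence, \eqref{areas} and \eqref{volume} hold for $v$ and $G$ with a larger $C_0$.
\end{proof}

\subsection{A homogeneous version}
The beads in Lemma \ref{lem:beads} act through the term $\int|u|^p$ of the norm. When this term is dropped, the threshold moves to $\qs$, and the endpoint then admits a boundary of positive measure. Write $L^{1,p}(U):=\{u\in W^{1,1}_{loc}(U):|\nabla u|\in L^p(U)\}$. Recall that $L^{1,p}(U)=W^{1,p}(U)$ as sets if $U$ is a bounded convex domain or a bi-Lipschitz image of one.

\begin{definition}
Let $1\le q\le p<\infty$. A domain $\Omega$ is a \emph{homogeneous $(p,q)$-extension domain} if there is a constant $C_E$ such that every $u\in L^{1,p}(\Omega)$ is the restriction of some $v\in L^{1,q}(\rn)$ with $\norm{\nabla v}{L^q(\rn)}\le C_E\norm{\nabla u}{L^p(\Omega)}$.
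\end{definition}

\begin{theorem}\label{thm:homogeneous}
Let $1\le q\le p<\infty$. Every homogeneous $(p,q)$-extension domain $\Omega\subset\rn$ satisfies $|\partial\Omega|=0$ if and only if
\[
\frac1q-\frac1p<\frac1{n-1}.
\]
When this condition fails, there is a bounded example with $|\partial\Omega|>0$.
\end{theorem}

\begin{proof}
The condition means that either $q\ge n-1$, or $q<n-1$ and $p<\qs$. Suppose that it holds, and let $\Omega$ be a homogeneous $(p,q)$-extension domain. In every ball $B_0$ we have \eqref{weakext} with $\norm{\nabla u}{L^p(\Omega)}$ on the right. Decreasing $q$ and increasing $p$ if necessary, we may assume that $q<n-1$ and $q<p<\qs$. Steps 1--4 of Section \ref{sec:proof} apply with this seminorm and with $[u]:=\norm{\nabla u}{L^p(\Omega_r)}$. They give \eqref{recursion} without its last term. Equation \eqref{critical} was needed only for that term. So Step 5 yields $P_{j+1}^p\le C_2P_j^{\qs}$ and ends in the same contradiction.

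For the converse, let $q<n-1$. By H\"older's inequality, it suffices to find a bounded example for $p=\qs$. For $0<\delta<1$ consider the profile
\[
\rho(t):=\delta\exp(-t^+/\delta),
\]
and let $u\in W^{1,p}(T(\rho))$ vanish for $t<0$. On $(0,1)$ we have $(\rho^{n-1})'=-(n-1)\rho^{n-1}/\delta$. Since $f(0)=0$, integration by parts gives
\[
\frac{n-1}{\delta}\int_0^1|f|^p\rho^{n-1}\,dt\le p\int_0^1|f|^{p-1}|f'|\,\rho^{n-1}\,dt.
\]
Because $(n-1-q)p/q=n-1$, two applications of H\"older's inequality now yield
\[
\left(\int_0^1|f|^q\rho^{n-1-q}\,dt\right)^{\frac1q}\le\left(\int_0^1|f|^p\rho^{n-1}\,dt\right)^{\frac1p}\le\frac{p\,\delta}{n-1}\left(\int_0^1|f'|^p\rho^{n-1}\,dt\right)^{\frac1p}.
\]
Given $\varepsilon>0$, Lemma \ref{lem:tower} therefore shows that, for small $\delta$, we have $\rho\le\varepsilon$ and
\[
\norm{S_\rho u}{W^{1,q}(H)}\le\varepsilon\norm{\nabla u}{L^p(T(\rho))}.
\]

Build $\Omega$ as in Section \ref{sec:example}, using these profiles. Given $u\in L^{1,p}(\Omega)$, let $u_Q$ be its mean over $Q$, and put $v_0:=u_Q+E_0(u|_Q-u_Q)$. By Poincar\'e's inequality on $Q$,
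\[
\norm{\nabla v_0}{L^p(\rn)}+\norm{\nabla v_0}{L^q(\rn)}\le C\norm{\nabla u}{L^p(\Omega)}.
\]
The function $w:=u-v_0$ vanishes on $Q$ and belongs to $W^{1,p}(T_k)$ for every $k$. Define $\widetilde w$ from $w$ as before. Then $v:=v_0+\widetilde w$ extends $u$, and $\norm{\nabla v}{L^q(\rn)}\le C\norm{\nabla u}{L^p(\Omega)}$.
\end{proof}

\end{document}
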